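\documentclass[12pt]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{url}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\binomvert}[2]{\genfrac{\vert}{\vert}{0pt}{}{#1}{#2}}
\newcommand{\stirlingcycle}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Generating Functions for the Graham--Knuth--Patashnik
       Recurrence: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbero, Salas and Villase\~nor solved the six-parameter recurrence of
Graham, Knuth and Patashnik by integrating a partial differential equation
in four separate cases. They then extracted the row generating polynomials
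by contour integration. We derive their formula for these polynomials
directly from the recurrence, using only the product rule and the fact that
a derivative has no residue. Their exponential generating functions follow
from the same use of the product rule, together with Taylor's formula. The
argument also gives a single formula that covers all four cases and holds
for indeterminate parameters.
\end{abstract}

\section{Introduction} \label{sec.intro}

The recurrences for the binomial coefficients, the Stirling numbers and the
Eulerian numbers share one shape. This led Graham, Knuth and Patashnik
\cite[Problem~6.94]{GKP} to a problem that can be stated as follows.

\begin{question} \label{question}
For arbitrary parameters $(\alpha,\beta,\gamma;\alpha',\beta',\gamma')$,
describe the numbers determined by $\binomvert{0}{k}=\delta_{k0}$ and
\begin{equation}
\binomvert{n}{k} \;=\; (\alpha n+\beta k+\gamma)\binomvert{n-1}{k}
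  +(\alpha' n+\beta' k+\gamma')\binomvert{n-1}{k-1}
\label{eq.GKP}
\end{equation}
for $n\ge1$ and $k\in\mathbb Z$.
\end{question}

The row generating polynomials and the exponential generating function
(EGF) of these numbers are
\begin{equation}
P_n(x) \;=\; \sum_{k=0}^n \binomvert{n}{k}\,x^k\,, \qquad
F(x,y) \;=\; \sum_{n\ge0} P_n(x)\,\frac{y^n}{n!}\,.
\label{def.F}
\end{equation}
Multiplying \eqref{eq.GKP} by $x^k$ and summing over $k$ gives the
well-known equivalent form (see e.g.\ \cite{SS})
\begin{equation}
P_0 \;=\; 1\,, \qquad P_{n+1} \;=\; (C+nA)\,P_n + B\,P_n'\,,
\label{eq.rec}
\end{equation}
where
\[
A=\alpha+\alpha'x\,,\qquad B=x(\beta+\beta'x)\,,\qquad
C=\alpha+\gamma+(\alpha'+\beta'+\gamma')\,x\,.
\]
(A prime on a function is a derivative; a prime on a parameter is a label.)

Special families were solved by Th\'eor\^et \cite{Theoret}, Neuwirth
\cite{Neuwirth} and Spivey \cite{Spivey}, and Wilf \cite{Wilf} applied the
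method of characteristics to the partial differential equation (PDE)
for $F$. Barbero, Salas and Villase\~nor (BSV) \cite{BSV} gave a complete
answer, organized by the following cases.

\begin{definition}[\cite{BSV}]
The recurrence \eqref{eq.GKP} has {\bf Type~I} if $\beta\beta'\ne0$,
{\bf Type~II} if $\beta\ne0=\beta'$, {\bf Type~III} if $\beta=0\ne\beta'$,
and {\bf Type~IV} if $\beta=\beta'=0$.
\end{definition}

For each type they found $F$ \cite[Theorems~2.1--2.4]{BSV} and $P_n$
\cite[Theorems~4.1--4.4]{BSV}. Their main theorem on the polynomials,
Theorem~4.1, is restated below as Theorem~\ref{theo.I}. To prove it they
first solve the PDE by characteristics, which expresses $F$ through an
inverse function. They show that this expression is analytic by the complex
implicit-function theorem, and apply Cauchy's formula to it. Finally, they
remove the inverse function by a change of variables, following the contour
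as they do so.

In this paper we reach $P_n$ without passing through $F$. After multiplication
by an integrating factor, \emph{each step of the recurrence is one
integration by parts}, and $n$ such steps give the theorem. No PDE, inverse
function or contour appears, and one computation serves Types~I--III.
We prove all eight theorems just mentioned, and use no result of \cite{BSV}.

Both ingredients have a history. The closest earlier work is that of Maier
\cite[Section~2]{Maier}, who records an iterated-derivative formula
equivalent to our \eqref{eq.step} for Type~I; his general EGF is then found
by characteristics. The same identity appears as a context-free grammar in
Hao, Wang and Yang \cite{HWY}. Summing iterated derivatives by Taylor's
formula is the method of Chen \cite{Chen} and Dumont \cite{Dumont}; for its
use on recurrences of the form \eqref{eq.GKP}, see \cite{RU,AR}. Integration
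by parts for residues is the usual tool in formal proofs of Lagrange
inversion \cite{Gessel,Eremenko}, and our \eqref{eq.chain} is a form of
B\"urmann's theorem \cite[\S7.3]{WW}.

From these sources one could assemble a proof that goes from iterated
derivatives to $F$, and from $F$ back to $P_n$ by Lagrange inversion. Our
contribution is the direct route, which needs neither $F$ nor an inversion
theorem, and the removal of the case distinctions. We have not found it in
the literature on Question~\ref{question}. For the EGF alone, our argument
is the Taylor argument just credited, written once for all of Types~I--III.

Section~\ref{sec.poly} treats the row polynomials; it comes first because it
no longer depends on the EGF. Section~\ref{sec.egf} treats the EGF.
Appendix~\ref{sec.formal}, which is not needed for the theorems of BSV, gives
a formula valid for all four types at once.

\section{Row generating polynomials} \label{sec.poly}

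\subsection{General case} \label{sec.general}

Let the $P_n$ satisfy \eqref{eq.rec}, where $A,B,C$ may now be any complex
polynomials. Let $D$ be an open disk on which $B$ has no zero. Take any
analytic functions $u,w,g$ on $D$, with $u$ and $w$ nowhere zero, such that
\begin{equation}
\frac{u'}{u} \;=\; \frac AB\,,\qquad
\frac{w'}{w} \;=\; \frac CB\,,\qquad
g' \;=\; \frac1{B\,u}\,.
\label{def.uwg}
\end{equation}

\begin{theorem} \label{theo.poly}
For every $x\in D$ and $n\ge0$,
\begin{equation}
P_n(x) \;=\; \frac{1}{w(x)\,u(x)^n}\,
\lim_{z\to x}\frac{\partial^n}{\partial z^n}
\left[ w(z)\,g'(z)\left(\frac{z-x}{g(z)-g(x)}\right)^{n+1}\right].
\label{eq.poly}
\end{equation}
\end{theorem}

\begin{proof}
Put $f_n=w\,u^nP_n$, so that $f_0=w$. The product rule and \eqref{eq.rec} give
\begin{equation}
f_n' \;=\; \frac{w\,u^n}{B}\,\bigl[(C+nA)P_n+BP_n'\bigr] \;=\; g'\,f_{n+1}\,.
\label{eq.step}
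\end{equation}
Fix $x$ and put $h(z)=g(z)-g(x)$. This function has a simple zero at $z=x$,
because $h'=g'\neq0$. Write $\Res$ for the coefficient of $(z-x)^{-1}$ in a
Laurent series. The derivative of $f_k/h^m$ has no such term, so by
\eqref{eq.step}
\[
m\,\Res\frac{f_k\,h'}{h^{m+1}} \;=\; \Res\frac{f_k'}{h^m}
 \;=\; \Res\frac{f_{k+1}\,h'}{h^{m}}\,.
\]
Applying this $n$ times, we get
\begin{equation}
n!\,\Res\frac{f_0\,h'}{h^{n+1}} \;=\; (n-1)!\,\Res\frac{f_1\,h'}{h^{n}}
 \;=\;\cdots\;=\; \Res\frac{f_n\,h'}{h} \;=\; f_n(x)\,.
\label{eq.chain}
\end{equation}
The left side is $n!$ times the coefficient of $(z-x)^n$ in the analytic
function $(z-x)^{n+1}\,w\,g'/h^{n+1}$, which is the limit in
\eqref{eq.poly}. The right side is $w(x)u(x)^nP_n(x)$.
\end{proof}

It remains to write down $u$, $w$ and $g$ for each type. Below, all powers
of the variable use one branch of its logarithm on a small disk $D$ about the
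point considered. The \emph{termwise primitive} of a series is obtained by
replacing each $x^{\lambda-1}$ with $x^\lambda/\lambda$, or with $\log x$
when $\lambda=0$. Our series are binomial or exponential and converge
uniformly on $D$, so this is a true primitive.

\subsection{Type I case} \label{sec.I}

We use the normalization of \cite{BSV}. Let
\[
r=\frac\alpha\beta\,,\qquad r'=\frac{\alpha'}{\beta'}\,,\qquad
s=\frac{\alpha+\gamma}{\beta}\,,\qquad
s'=-1-\frac{\alpha'+\gamma'}{\beta'}\,,
\]
and define $\mathcal P_n$ by $P_n(x)=\beta^n\,\mathcal P_n(X)$, with
$X=\sigma\beta'x/\beta$. Here $\sigma=\sgn(\beta\beta')$; for complex
parameters either sign will do. For $0<|X|<1$, let $g$ be the termwise
primitive of
\begin{equation}
X^{-r-1}(1+\sigma X)^{r-r'-1} \;=\; \sum_{k\ge0}c_k\,X^{k-r-1}\,,\qquad
c_k=\sigma^k\binom{r-r'-1}{k}\,.
\label{def.gI}
\end{equation}
This is the function called $G^{-1}_{r,r',\sigma}$ in \cite{BSV}.

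\begin{theorem}[{\cite[Theorem~4.1]{BSV}}] \label{theo.I}
Let $\eta=s+s'+1+r'-r$. For $0<|X|<1$,
\begin{multline}
\mathcal P_n(X) \;=\; \frac{(1+\sigma X)^{n(r-r')+s+s'}}{X^{s+rn}} \\
\times\lim_{Z\to X}\frac{\partial^n}{\partial Z^n}
\left[\frac{Z^{s-r-1}}{(1+\sigma Z)^\eta}
\left(\frac{Z-X}{g(Z)-g(X)}\right)^{n+1}\right].
\label{eq.I}
\end{multline}
If $r$ is a nonnegative integer and $c_r\ne0$, then also
\begin{multline}
\mathcal P_n(X) \;=\;
\frac{(1+\sigma X)^{n(r-r')+s+s'}}{c_r^{\,n+1}\,X^{s+rn}} \\
\times\lim_{Z\to X}\frac{\partial^n}{\partial Z^n}
\left[\frac{Z^{s-r-1}(Z-X)^{n+1}}{(1+\sigma Z)^\eta}
\left(\log\frac{Z\,\widehat Q(Z)}{X\,\widehat Q(X)}\right)^{-n-1}\right],
\label{eq.Ilog}
\end{multline}
where the branch of the logarithm vanishes at $Z=X$, and
\[
\widehat Q(X) \;=\; \exp\Biggl(\frac1{c_r}\sum_{k\ge0,\;k\ne r}
 c_k\,\frac{X^{k-r}}{k-r}\Biggr).
\]
\end{theorem}

\begin{proof}
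Dividing \eqref{eq.rec} by $\beta^{n+1}$ shows that the $\mathcal P_n$
satisfy \eqref{eq.rec} in the variable $X$, with $A=r+\sigma r'X$,
$B=X(1+\sigma X)$ and $C=s-\sigma s'X$. Logarithmic differentiation shows that
\begin{equation}
u \;=\; X^r(1+\sigma X)^{r'-r}\,,\qquad
w \;=\; X^s(1+\sigma X)^{-s-s'}
\label{uw.I}
\end{equation}
satisfy \eqref{def.uwg}, and $1/(Bu)$ is \eqref{def.gI}. With these
functions \eqref{eq.poly} is \eqref{eq.I}. For \eqref{eq.Ilog}, substitute
$g(Z)-g(X)=c_r\log\bigl(Z\widehat Q(Z)/(X\widehat Q(X))\bigr)$.
\end{proof}

\noindent\textbf{Remarks:}
1. The condition $c_r\ne0$ is implicit in \cite{BSV}, since \eqref{eq.Ilog}
divides by $c_r$. Formula \eqref{eq.I} needs no such condition.

2. The bound $|X|<1$ serves only to make the series \eqref{def.gI} converge.
If $g$ is any local primitive of its left side, \eqref{eq.I} holds for all
$X\ne0,-\sigma$.

\subsection{Type II case} \label{sec.II}

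Here $B=\beta x$, and \eqref{def.uwg} is satisfied by
\begin{equation}
\begin{gathered}
u=x^{\alpha/\beta}\,e^{\alpha'x/\beta}\,,\qquad
w=x^{(\alpha+\gamma)/\beta}\,e^{(\alpha'+\gamma')x/\beta}\,,\\
g'=\sum_{k\ge0}\frac{(-\alpha'/\beta)^k}{k!\,\beta}\,x^{k-1-\alpha/\beta}\,.
\end{gathered}
\label{uw.II}
\end{equation}
The termwise primitive $g$ is the function $G^{-1}_{\alpha,\beta,\alpha'}$ of
\cite{BSV}, and Theorem~\ref{theo.poly} becomes

\begin{corollary}[{\cite[Theorem~4.2]{BSV}}]
For Type~II and $x\ne0$,
\[
P_n(x) \;=\;
\frac{e^{-((n+1)\alpha'+\gamma')x/\beta}}
     {\beta\,x^{((n+1)\alpha+\gamma)/\beta}}\,
\lim_{z\to x}\frac{\partial^n}{\partial z^n}\,
\frac{z^{\gamma/\beta-1}\,e^{\gamma'z/\beta}\,(z-x)^{n+1}}
     {(g(z)-g(x))^{n+1}}\,.
\]
\end{corollary}

\subsection{Type III case} \label{sec.III}

Here $B=\beta'x^2$, and \eqref{def.uwg} is satisfied by
\begin{equation}
\begin{gathered}
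u=x^{\alpha'/\beta'}\,e^{-\alpha/(\beta'x)}\,,\qquad
w=x^{1+(\alpha'+\gamma')/\beta'}\,e^{-(\alpha+\gamma)/(\beta'x)}\,,\\
g'=\sum_{k\ge0}\frac{(\alpha/\beta')^k}{k!\,\beta'}\,
   x^{-k-2-\alpha'/\beta'}\,.
\end{gathered}
\label{uw.III}
\end{equation}
The termwise primitive $g$ is the function $G^{-1}_{\alpha,\alpha',\beta'}$
of \cite{BSV}, and Theorem~\ref{theo.poly} becomes

\begin{corollary}[{\cite[Theorem~4.3]{BSV}}]
For Type~III and $x\ne0$,
\[
P_n(x) \;=\;
\frac{e^{((n+1)\alpha+\gamma)/(\beta'x)}}
     {\beta'\,x^{1+((n+1)\alpha'+\gamma')/\beta'}}\,
\lim_{z\to x}\frac{\partial^n}{\partial z^n}\,
\frac{z^{\gamma'/\beta'-1}\,e^{-\gamma/(\beta'z)}\,(z-x)^{n+1}}
     {(g(z)-g(x))^{n+1}}\,.
\]
\end{corollary}

\noindent\textbf{Remark:}
The statement in the arXiv text of \cite{BSV} has $e^{+\gamma/(\beta'z)}$,
which would give $P_0=e^{2\gamma/(\beta'x)}$. This is a misprint; the
contour integral just before that statement has the sign shown here.

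\subsection{Type IV case} \label{sec.IV}

Here $B=0$, so \eqref{eq.rec} itself gives
\begin{equation}
P_n \;=\; \prod_{j=0}^{n-1}(C+jA)
    \;=\; \prod_{k=1}^n\bigl(k\alpha+\gamma+(k\alpha'+\gamma')\,x\bigr)\,,
\label{eq.IV}
\end{equation}
which is \cite[Theorem~4.4]{BSV}. The first product equals
$\sum_t\stirlingcycle{n}{t}C^tA^{n-t}$, where $\stirlingcycle{n}{t}$ are the
Stirling cycle numbers. Expanding $C^t$ and $A^{n-t}$ by the binomial theorem
gives the formula for $\binomvert{n}{k}$ in \cite[Corollary~4.5]{BSV}.

\section{Exponential generating functions} \label{sec.egf}

We return to the setting of Section~\ref{sec.general} and fix $x\in D$.
Since $g'(x)\ne0$, the function $g$ has a local analytic inverse $G$ with
$G(g(x))=x$.

\begin{theorem} \label{theo.egf}
For small $|y|$ the series $F(x,y)$ converges, and
\begin{equation}
F(x,y) \;=\; \frac{w(z)}{w(x)}\,,\qquad\text{where}\quad
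z \;=\; G\left(g(x)+\frac{y}{u(x)}\right).
\label{eq.egf}
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq.step} and the chain rule, $(f_n\circ G)'=f_{n+1}\circ G$. Hence
the $n$-th derivative of the analytic function $w\circ G$ at $g(x)$ is
$f_n(x)$, and its Taylor expansion is
\[
w\bigl(G(g(x)+t)\bigr) \;=\; \sum_{n\ge0}w(x)\,u(x)^nP_n(x)\,\frac{t^n}{n!}\,.
\]
Now put $t=y/u(x)$.
\end{proof}

\begin{corollary}[{\cite[Theorems~2.1--2.4]{BSV}}]
Let $g$ be as in Sections~\ref{sec.I}--\ref{sec.III}, with local inverse $G$.
For Type~I, the series $\mathcal F(X,Y)=\sum_n\mathcal P_n(X)\,Y^n/n!$ is
\[
\mathcal F(X,Y) \;=\; \left(\frac ZX\right)^{s}
\left(\frac{1+\sigma X}{1+\sigma Z}\right)^{s+s'},
\]
where $Z=G\bigl(g(X)+Y X^{-r}(1+\sigma X)^{r-r'}\bigr)$. For Type~II,
\[
F(x,y) \;=\; \left(\frac zx\right)^{(\alpha+\gamma)/\beta}
\exp\left[\frac{\alpha'+\gamma'}{\beta}\,(z-x)\right],
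\]
where $z=G\bigl(g(x)+y\,x^{-\alpha/\beta}e^{-\alpha'x/\beta}\bigr)$.
For Type~III,
\[
F(x,y) \;=\; \left(\frac zx\right)^{1+(\alpha'+\gamma')/\beta'}
\exp\left[\frac{\alpha+\gamma}{\beta'}\left(\frac1x-\frac1z\right)\right],
\]
where $z=G\bigl(g(x)+y\,x^{-\alpha'/\beta'}e^{\alpha/(\beta'x)}\bigr)$.
For Type~IV, $F=(1-Ay)^{-C/A}$ where $A(x)\ne0$, and $F=e^{Cy}$ where
$A(x)=0$.
\end{corollary}

\begin{proof}
Insert \eqref{uw.I}, \eqref{uw.II} and \eqref{uw.III} into \eqref{eq.egf}.
For Type~IV, \eqref{eq.IV} makes $F$ a binomial or an exponential series.
\end{proof}

\noindent\textbf{Remarks:}
1. BSV present $F$ as the solution of
$(1-Ay)\,\partial_yF-B\,\partial_xF=CF$ with $F(x,0)=1$. The coefficient of
$y^n/n!$ in this equation is \eqref{eq.rec}. Hence \eqref{eq.egf}, which is
analytic in $(x,y)$ near $y=0$, solves it, and no other power series in $y$
does.

2. For real parameters, $g'$ has constant sign on $0<X<1$ (Type~I) or on
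$x>0$ (Types~II and~III). So $G$ extends to the real-analytic inverse used in
\cite{BSV}. By analytic continuation, \eqref{eq.egf} solves the PDE on the
whole connected real region where this inverse defines it.

\appendix
\section{One formula for all four types} \label{sec.formal}

Section~\ref{sec.general} divides by $B$, so it excludes Type~IV and the
zeros of $B$. Measuring $z-x$ in units of $B(x)$ removes both exclusions.
Let $x$ and the six parameters be indeterminates, let $R$ be the polynomial
ring they generate over $\mathbb Q$, and let $A,B,C$ be as in
Section~\ref{sec.intro}. Put
\[
z \;=\; x+B(x)\,v\,,\qquad
b \;=\; \bigl(1+(\beta+\beta'x)\,v\bigr)\,(1+\beta'x\,v)\,,
\]
so that $B(z)=B(x)\,b=b\;dz/dv$. Since $b$ has constant term $1$, we can
define in $R[[v]]$
\[
U=\exp\int_0^v\frac{A(z)}{b}\,dv\,,\qquad
W=\exp\int_0^v\frac{C(z)}{b}\,dv\,,\qquad
H=\int_0^v\frac{dv}{b\,U}\,.
\]

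\begin{theorem}
The following identities hold over $R$, and hence for all complex values of
$x$ and of the six parameters:
\[
P_n(x) \;=\; n!\,[v^{-1}]\,\frac{W\,H'}{H^{n+1}}\,,\qquad
F\bigl(x,H(v)\bigr) \;=\; W(v)\,.
\]
\end{theorem}

\begin{proof}
Put $f_n=W\,U^nP_n(z)\in R[[v]]$, so that $f_0=W$ and $f_n(0)=P_n(x)$.
Differentiating in $v$ and using $b\;dz/dv=B(z)$ and \eqref{eq.rec}, we get
$b\,f_n'=W\,U^nP_{n+1}(z)$, that is, $f_n'=H'f_{n+1}$.

As $H=v+O(v^2)$, the computation \eqref{eq.chain} applies to formal Laurent
series in $v$, with $H$ in place of $h$. This gives the first identity.
If $K$ is the compositional inverse of $H$, then
$(f_n\circ K)'=f_{n+1}\circ K$. Hence
$W(K(y))=\sum_n f_n(0)\,y^n/n!=F(x,y)$, and $y=H(v)$ gives the second.
\end{proof}

For example, Type~IV has $z=x$ and $b=1$. Then $W=e^{Cv}$ and
$H=(1-e^{-Av})/A$, and we recover $F=(1-Ay)^{-C/A}$.

\end{document}
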